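\documentclass[12pt,reqno]{amsart}
\usepackage{amsthm,amsmath,amssymb}

\title[On Lines of Sight in Hyperbolic Space]{On Lines of Sight in Hyperbolic Space with Small Obstacles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newcommand{\R}{{\mathbb{R}}}
\newcommand{\Z}{{\mathbb{Z}}}
\newcommand{\HH}{{\mathbb{H}}}
\newcommand{\PP}{{\mathbf{P}}}
\newcommand{\EE}{{\mathbf{E}}}
\newcommand{\dist}{\mathbf{dist}}
\newcommand{\vol}{\mathbf{vol}}
\newcommand{\length}{\mathbf{length}}
\newcommand{\cont}{\mathcal{C}}
\newcommand{\df}{{\, \stackrel{\mathrm{def}}{=}\, }}
\newcommand{\eps}{\varepsilon}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\newtheorem{question}[thm]{Question}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

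\begin{document}

\begin{abstract}
We ask how thin an isometry-invariant random closed subset of the hyperbolic space $\HH^d$ can be if it meets every line. Benjamini, Jonasson, Schramm and Tykesson conjectured that, in the plane, its expected length per unit area cannot be small.

We prove the corresponding statement in every dimension for the Hausdorff content of any exponent $s<d-1$, with a threshold of order $d-1-s$. It follows that their critical probability $p_r$ satisfies $cr/\log(1/r)\le 1-p_r\le Cr$. This determines its exponent; the previous lower bound was of order $r^2$. The conjecture itself remains open by the logarithmic factor. We remove this factor for obstacles that are independently displaced on the scale of their own size, and we show that it is sharp for obstacles that depend on the direction of the line.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:introduction}

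Fix an integer $d\ge2$ and a point $o$ in the hyperbolic space $\HH^d$ of curvature $-1$. The letters $c$ and $C$ stand for positive constants that depend only on $d$ and may change from one occurrence to the next.

We write $G$ for the isometry group of $\HH^d$, $B(x,r)$ for the open ball of radius $r$ around $x$, and $K_r$ for the open $r$-neighborhood of a set $K$. By a \emph{line} we mean a complete geodesic, and $\length$ is the one-dimensional Hausdorff measure. For $s>0$, the \emph{$s$-content} of a set $E$ is
\[
\cont^s(E)\df\inf\Big\{\sum_i r_i^s \ \Big|\ E\subseteq\bigcup_i B(x_i,r_i),\ \ 0<r_i\le1\Big\}.
\]

The unit tangent bundle $S\HH^d$ carries the Sasaki metric, for which the projection $\pi\colon S\HH^d\to\HH^d$ is $1$-Lipschitz. We fix a vector $v_0$ based at $o$, denote the geodesic flow by $\varphi_t$, and put $\ell_v(t)=\pi(\varphi_tv)$. Since Jacobi fields grow at most like $e^{|t|}$,
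\begin{equation}\label{eq:flow}
\dist(\varphi_tv,\varphi_tw)\le Ce^{|t|}\,\dist(v,w)\qquad(v,w\in S\HH^d,\ t\in\R).
\end{equation}

A random object is \emph{invariant} if its law is preserved by $G$. The existence of a line that misses a random closed set is an analytic event, and we take all probability spaces to be complete.

\begin{definition}\label{def:main}
Let $r>0$.
\begin{itemize}
\item A set $F\subseteq\HH^d$ is \emph{opaque} if it meets every line. A set $A\subseteq S\HH^d$ is \emph{opaque} if it meets every orbit of the geodesic flow.
\item $p_r$ is the least $p\in[0,1]$ such that every invariant random closed set $Z\subseteq\HH^d$ with $\PP[B(o,r)\subseteq Z]>p$ contains a line with positive probability.
\item $b_r$ is the infimum of $\PP[\dist(v_0,A)<r]$ over all invariant random closed sets $A\subseteq S\HH^d$ that are almost surely opaque.
\end{itemize}
\end{definition}

One should think of $A$ as a set of obstacles each of which stops only the light that arrives from certain directions. Ordinary obstacles $F$ correspond to $A=\pi^{-1}(F)$.

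In $\R^d$ the walls of a coarse cubical grid form an opaque set of arbitrarily small area per unit volume. Hyperbolic space behaves differently. Kahane \cite{K} showed that one can see infinity through a sparse Poisson family of disks in $\HH^2$, and Lyons \cite{L} extended this to negatively curved manifolds. Further results on Poisson obstacles appear in \cite{BGR,KMT,TC}. Benjamini, Jonasson, Schramm and Tykesson \cite[Theorem 1.1]{BJST} found that independence is not needed: they proved that $p_1<1$ in the plane, by a reduction to invariant percolation on a tree \cite{BLPS,H}.

Their theorem treats a very thin obstacle as if it filled a unit ball. They conjectured that only the length matters \cite[Conjecture 7.1]{BJST}: there should be a $\delta>0$ such that every invariant random closed set $F\subseteq\HH^2$ with
\begin{equation}\label{eq:conj}
\EE\,\length\big(F\cap B(o,1)\big)<\delta
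\end{equation}
misses a line with positive probability. They also asked about the ratio $(1-p_r)/r$ as $r\to0$. Their Conjecture 7.2, as printed, asserts that this ratio is bounded above, which is the elementary half of Theorem \ref{thm:pr} below. The half that corresponds to \eqref{eq:conj} is a lower bound. The best one known to us is $1-p_r\ge cr^2$, which follows from $p_1<1$ by covering a unit disk with disks of radius $r$.

The next theorem is the principal result of the paper.

\begin{thm}\label{thm:main}
Let $0<\eta\le1/2$ and let $F\subseteq\HH^d$ be an invariant random closed set. Then with probability at least
\[
1-\frac{C}{\eta}\ \EE\,\cont^{d-1-\eta}\big(F\cap\overline{B(o,1)}\big)
\]
there is a line that meets $B(o,1)$ and is disjoint from $F$.
\end{thm}

Since $\cont^s$ increases as $s$ decreases, this covers every exponent $s<d-1$. Two consequences concern the questions of \cite{BJST} directly.

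\begin{thm}\label{thm:pr}
For $0<r\le1/10$,
\[
\frac{cr}{\log(1/r)}\le1-p_r\le Cr.
\]
In particular, $\lim_{r\to0}\frac{\log(1-p_r)}{\log r}=1$ in every dimension.
\end{thm}

\begin{thm}\label{thm:components}
Let $0<r\le1/10$ and let $F\subseteq\HH^2$ be an invariant random closed set whose connected components almost surely have diameter at least $r$. If \eqref{eq:conj} holds, then $F$ misses a line with probability at least $1-C\delta\log(1/r)$.
\end{thm}

Thus a counterexample to the conjecture with a small $\delta$ must have components of diameter below $e^{-c/\delta}$. Theorem \ref{thm:main} also has a deterministic form, with a constant that does not depend on the manifold.

\begin{thm}\label{thm:manifold}
Let $M$ be a complete hyperbolic $d$-manifold of finite volume, and let $E\subseteq M$ be a closed set that meets every complete geodesic. Then
\[
\cont^{d-1-\eta}(E)\ge c\,\eta\,\vol(M)\qquad(0<\eta\le1/2).
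\]
In particular, if $N$ closed balls of radius $r\le1/10$ meet every complete geodesic, then $N\ge c\,\vol(M)\big/\big(r^{d-1}\log(1/r)\big)$.
\end{thm}

The last two results examine the logarithm. It disappears when the obstacles, however they are correlated and however small they are, are shaken independently on the scale of their own size.

\begin{thm}\label{thm:shaken}
There are constants $\kappa,\delta>0$, depending only on $d$, with the following property. Let $\{B(x_i,r_i)\}$ be an invariant, locally finite, random family of balls with $r_i\le1$ and
\[
\EE\sum_{x_i\in B(o,1)}r_i^{d-1}\le\delta.
\]
Given this family, choose $x_i'$ uniformly in $B(x_i,\kappa r_i)$, independently for different $i$. Then with positive probability some line misses all the balls $B(x_i',r_i)$.
\end{thm}

For obstacles that depend on the direction, in contrast, the logarithm gives the true order.

\begin{thm}\label{thm:directional}
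For $0<r\le1/10$,
\[
\frac{cr}{\log(1/r)}\le b_r\le\frac{Cr}{\log(1/r)}.
\]
\end{thm}

\begin{remark}\label{rem:short}
We do not prove \cite[Conjecture 7.1]{BJST}, and we do not know whether the logarithm in Theorem \ref{thm:pr} is needed. By Theorem \ref{thm:directional}, an argument that removes it must use the fact that an ordinary obstacle stops light from all directions. Our tree argument applies equally to subsets of $S\HH^d$, and for those it is optimal up to a constant.
\end{remark}

\subsection*{The structure of the paper}
Theorems \ref{thm:pr} and \ref{thm:components} are deduced from Theorem \ref{thm:main} in Section \ref{sec:pr}, and Theorem \ref{thm:manifold} in Section \ref{sec:manifold}. Sections \ref{sec:shaken} and \ref{sec:directional} treat Theorems \ref{thm:shaken} and \ref{thm:directional}. The proof of Theorem \ref{thm:main} is postponed to Section \ref{sec:main}, which does not depend on Sections \ref{sec:pr}--\ref{sec:directional}. Section \ref{sec:open} lists the questions that remain.

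\section{Proof of Theorems \ref{thm:pr} and \ref{thm:components}}\label{sec:pr}

We first record the case of Theorem \ref{thm:main} in which only one scale is involved.

\begin{lem}\label{lem:one_scale}
If $F\subseteq\HH^d$ is an invariant random closed set and $0<r\le1/10$, then
\[
\PP[F\text{ is opaque}]\le\frac{C\log(1/r)}{r}\ \PP[F\cap B(o,r)\neq\varnothing].
\]
\end{lem}

\begin{proof}
Put $\eta=1/\log(1/r)$, so that $\eta\le1/2$ and $r^{-\eta}=e$. Cover $\overline{B(o,1)}$ by at most $Cr^{-d}$ open balls of radius $r$, and keep those that meet $F$. By invariance,
\[
\EE\,\cont^{d-1-\eta}\big(F\cap\overline{B(o,1)}\big)\le Cr^{-d}\,r^{d-1-\eta}\ \PP[F\cap B(o,r)\neq\varnothing].
\]
Now apply Theorem \ref{thm:main}.
\end{proof}

Our upper bounds use the following random tessellation. By a theorem of Borel \cite{B}, $G$ contains a torsion-free cocompact lattice $\Lambda$, which we fix. Choose $g\Lambda$ according to the invariant probability measure on $G/\Lambda$. Let $X\df g\Lambda o$, and let $W$ be the union of the boundaries of the Voronoi cells of $X$. The pair $(X,W)$ is invariant. The cells are congruent compact polytopes, and we fix a constant $D$ larger than their diameter. Then every point is within distance $D$ of $X$, and every geodesic segment of length $D$ meets $W$. The position of $o$ in its cell is uniformly distributed, so
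\begin{equation}\label{eq:walls}
\PP[\dist(o,W)<r]\le Cr\qquad(0<r\le1).
\end{equation}

\begin{proof}[\bf Proof of Theorem \ref{thm:pr}]
Let $Z$ be an invariant random closed set and let $F$ be the closure of $\HH^d\setminus Z$. The open ball $B(o,r)$ meets $F$ if and only if it is not contained in $Z$. Hence, if $\PP[B(o,r)\subseteq Z]>1-cr/\log(1/r)$ with $c$ small enough, Lemma \ref{lem:one_scale} gives a line in $Z$ with positive probability. This is the lower bound.

For the upper bound take $Z=\HH^d\setminus W_r$. It contains no line, while $\PP[B(o,r)\not\subseteq Z]\le\PP[\dist(o,W)<2r]\le Cr$ by \eqref{eq:walls}.
\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{thm:components}]
The measure $U\mapsto\EE\,\length(F\cap U)$ is invariant and locally finite, so it is a multiple of area. Therefore
\[
\EE\,\length\big(F\cap B(o,2r)\big)\le C\delta r^2.
\]
Suppose that $x\in F\cap B(o,r)$. The $1$-Lipschitz function $\dist(x,\cdot)$ maps the component of $x$ onto an interval that contains $[0,r/2)$. Hence
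\[
\length\big(F\cap B(o,2r)\big)\ge\length\big(F\cap B(x,r/2)\big)\ge r/2.
\]
By Markov's inequality $\PP[F\cap B(o,r)\neq\varnothing]\le C\delta r$, and Lemma \ref{lem:one_scale} finishes the proof.
\end{proof}

\section{Proof of Theorem \ref{thm:manifold}}\label{sec:manifold}

The group $G$ is unimodular. We normalize its Haar measure $m$ so that
\begin{equation}\label{eq:haar}
m\{g\mid gx\in U\}=m\{g\mid g^{-1}x\in U\}=\vol(U)
\end{equation}
for all $x\in\HH^d$ and all Borel sets $U\subseteq\HH^d$.

\begin{proof}[\bf Proof of Theorem \ref{thm:manifold}]
Write $M=\Delta\backslash\HH^d$, so that $G/\Delta$ has measure $\vol(M)$. Let $\tilde E\subseteq\HH^d$ be the preimage of $E$, choose $g\Delta$ uniformly in $G/\Delta$, and put $F=g\tilde E$. This random closed set is invariant and always opaque.

Let $s=d-1-\eta$, and let $\{B(x_i,r_i)\}$ be a cover of $E$ with $r_i\le1$. Choose lifts $\tilde x_i$. The balls $B(g\gamma\tilde x_i,r_i)$, $\gamma\in\Delta$, cover $F$, and only those centered in $B(o,2)$ can meet $\overline{B(o,1)}$. Unfolding the integral over $G/\Delta$ and using \eqref{eq:haar}, we get
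\[
\EE\,\#\{\gamma\in\Delta\mid g\gamma\tilde x_i\in B(o,2)\}=\frac{\vol(B(o,2))}{\vol(M)}.
\]
So Theorem \ref{thm:main} gives
\[
1\le\frac C\eta\ \EE\,\cont^s\big(F\cap\overline{B(o,1)}\big)\le\frac{C}{\eta\,\vol(M)}\sum_ir_i^s,
\]
which is the first assertion. For the second, cover the $N$ closed balls by open balls of radius $2r$ and take $\eta=1/\log(1/r)$.
\end{proof}

\section{Proof of Theorem \ref{thm:shaken}}\label{sec:shaken}

We use a weighted second moment, in the manner of the arguments for Poisson obstacles in \cite{BJST,K,L}. The maximal ergodic inequality takes the place of independence of the original family.

\begin{proof}[\bf Proof of Theorem \ref{thm:shaken}]
Let $r\le1$ and $\kappa\ge1$. The points of $B(x,\kappa r)$ within distance $r$ of a given line lie in the $r$-neighborhood of a segment of length at most $2(\kappa+1)r$. They occupy a volume of at most $C\kappa r^d$, whereas $\vol(B(x,\kappa r))\ge c(\kappa r)^d$. We may therefore fix $\kappa=\kappa(d)$ such that, given the original family, any fixed line misses $B(x_i',r_i)$ with probability at least $1/2$.

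Put $B_i^*=B(x_i,(\kappa+1)r_i)$, so that $B(x_i',r_i)\subseteq B_i^*$. For $v\in S\HH^d$ and $j\in\Z$, let $N_j(v)$ be the number of $i$ such that $B_i^*$ meets $\ell_v([j,j+1])$. By invariance, the intensity measure of the pairs $(x_i,r_i)$ has the form $\vol\otimes\beta$, and the hypothesis gives $\int r^{d-1}d\beta(r)\le C\delta$. Hence $(N_j(v))_{j\in\Z}$ is a stationary sequence of mean at most $C\delta$. Call $v$ \emph{good} if
\begin{equation}\label{eq:good}
\sum_{j=0}^{n-1}N_j(v)\le n\quad\text{and}\quad\sum_{j=-n}^{-1}N_j(v)\le n\qquad\text{for all }n\ge1.
\end{equation}
The maximal ergodic inequality says that, for a nonnegative stationary sequence, the probability that some initial average exceeds $1$ is at most the mean. So each $v$ is good with probability at least $1-C\delta$, and we choose $\delta$ to make this positive.

Work in the ball model, with $o$ at the center. Let $Q^-$ and $Q^+$ be two disjoint antipodal closed caps of the boundary sphere, of a fixed positive radius, and let $\mu$ be the normalized surface measure on $Q=Q^-\times Q^+$. For $\xi=(\xi^-,\xi^+)\in Q$, let $\ell_\xi$ be the line from $\xi^-$ to $\xi^+$, parametrized by arclength from its point nearest to $o$. Let $Q'$ be the set of $\xi$ for which $\dot\ell_\xi(0)$ is good. By Fubini's theorem $\mu(Q')>0$ with positive probability. From now on we condition on an original family for which this holds.

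Let $\xi,\zeta\in Q$, let $t\ge0$, and suppose that $\ell_\xi(t)$ is within distance $2(\kappa+1)$ of $\ell_\zeta(t')$. Then $|t'|\ge t-C$. In the Euclidean metric, $\ell_\xi(t)$ is within $Ce^{-t}$ both of $\xi^+$ and of $\ell_\zeta(t')$, and the latter point is within $Ce^{-t}$ of $\zeta^+$ or of $\zeta^-$. As $|\xi^+-\zeta^-|\ge c$, in either case $t\le\log(1/|\xi^+-\zeta^+|)+C$. The symmetric bound holds for $t\le0$. By \eqref{eq:good}, for $\xi\in Q'$ the number $N(\xi,\zeta)$ of balls $B_i^*$ that meet both lines satisfies
\begin{equation}\label{eq:common}
2^{N(\xi,\zeta)}\le C\,|\xi^+-\zeta^+|^{-\log2}\,|\xi^--\zeta^-|^{-\log2}.
\end{equation}
The right side is integrable on $Q\times Q$, because $\log2<1\le d-1$.

For $T>0$ let $E_T(\xi)$ be the event that $\ell_\xi([-T,T])$ misses all the balls $B(x_i',r_i)$. It has positive probability for $\xi\in Q'$, and we set
\[
Y_T\df\int_{Q'}\frac{\mathbf 1_{E_T(\xi)}}{\PP[E_T(\xi)]}\,d\mu(\xi),\qquad\text{so that}\qquad\EE Y_T=\mu(Q').
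\]
By independence, $\PP[E_T(\xi)\cap E_T(\zeta)]\big/\big(\PP[E_T(\xi)]\,\PP[E_T(\zeta)]\big)$ is a product over $i$. Each factor is at most $2$, by the choice of $\kappa$, and it equals $1$ unless $B_i^*$ meets both lines. Thus \eqref{eq:common} gives $\EE Y_T^2\le C$, and the Cauchy--Schwarz inequality gives $\PP[Y_T>0]\ge c\,\mu(Q')^2$ for all $T$.

The sets $\{\xi\in Q\mid E_T(\xi)\text{ occurs}\}$ are compact, since the balls are open, and they decrease with $T$. With probability at least $c\,\mu(Q')^2$ they are all nonempty. Any point of their intersection gives the required line.
\end{proof}

\section{Proof of Theorem \ref{thm:directional}}\label{sec:directional}

\begin{proof}[Proof of the lower bound]
Let $A$ be invariant and almost surely opaque. Apply Proposition \ref{prop:test} below with $L=\max\{4,\log(1/r)\}$. Part (A) shows that the set $V$ is covered by $Cr^{-1}\log(1/r)$ open balls of radius $r$. Since $G$ is transitive on $S\HH^d$, part (B) yields
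\[
1\le4\,\PP[A\cap V\neq\varnothing]\le\frac{C\log(1/r)}r\ \PP[\dist(v_0,A)<r].\qedhere
\]
\end{proof}

For the upper bound we stop each orbit near the least random label that it sees in a long window. This is a continuous version of the winnowing rule of Schleimer, Wilkerson and Aiken \cite{SWA}. The analogous fact for words, that unavoidable sets of words of length $n$ can have density of order $1/n$, goes back to Mykkeltveit \cite{M}.

\begin{proof}[Proof of the upper bound]
Let $X$, $W$ and $D$ be as in Section \ref{sec:pr}, and put $L=\frac12\log(1/r)$. As $b_r\le1$, we may assume that $r$ is so small that $L\ge2D$ and, by \eqref{eq:flow},
\begin{equation}\label{eq:close}
\dist(v,v_0)<r\ \Longrightarrow\ \dist\big(\ell_v(t),\ell_{v_0}(t)\big)\le1\quad\text{for }|t|\le L.
\end{equation}
Give the points of $X$ independent labels, uniform in $[0,1]$. For $v\in S\HH^d$ and a compact interval $I$, let $\lambda(v,I)$ be the least label among the points of $X$ at distance at most $D+1$ from $\ell_v(I)$. Call $v$ \emph{marked} if $\pi(v)\in W$ and
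\[
\lambda(v,[-D,D])\le\max\big\{\lambda(v,[D,L]),\ \lambda(v,[-L,-D])\big\}.
\]
Let $A$ be the closure of the set of marked vectors. It is invariant.

We check that $A$ is opaque. Given $v$, let $x\in X$ carry the label $\lambda_0=\lambda(v,[-2L,2L])$, and let $t_0\in[-2L,2L]$ satisfy $\dist(x,\ell_v(t_0))\le D+1$. Choose $t_1\in[t_0,t_0+D]$ with $\ell_v(t_1)\in W$, and put $w=\varphi_{t_1}v$. Then $\lambda(w,[-D,D])\le\lambda_0$. If $t_0\le0$, then $t_1+[D,L]\subseteq[-2L,2L]$, and so $\lambda(w,[D,L])\ge\lambda_0$. If $t_0\ge0$, the same holds with $[-L,-D]$. In both cases $w$ is marked.

It remains to bound the probability that $A$ comes close to $v_0$. Define
\begin{align*}
S_0&\df\{x\in X\mid\dist(x,\ell_{v_0}([-D,D]))\le D+2\},\\
S_\pm&\df\{x\in X\mid\dist(x,\ell_{v_0}(\pm[D,L]))\le D\}.
\end{align*}
Then $\#S_0\le C$. The closed balls of radius $D$ around the points of $S_\pm$ cover a segment of length $L-D$, so $\#S_\pm\ge(L-D)/(2D)\ge cL$.

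If $\dist(v_0,A)<r$, then some marked $v$ satisfies $\dist(v,v_0)<r$. In that case $\dist(o,W)<r$, and by \eqref{eq:close} the least label in $S_0$ is at most the least label in $S_+$ or at most the least label in $S_-$. Given $X$, each of these two possibilities has probability $\#S_0/\#(S_0\cup S_\pm)\le C/L$. Together with \eqref{eq:walls}, this gives $\PP[\dist(v_0,A)<r]\le Cr/L$.
\end{proof}

\section{Proof of Theorem \ref{thm:main}}\label{sec:main}

We use the reflection tree of \cite[Section 2]{BJST}, together with their reduction to percolation on it. In \cite{BJST} the tree is fixed, and a vertex is open when a large ball around it contains no obstacle. Here the edges are made long, and only the thin set swept out by the lines of the tree has to be free.

\subsection{Proof outline}
Consider a $3$-regular tree in $\HH^2\subseteq\HH^d$ with edges of length $2L$. Every bi-infinite simple path in it is followed by a line. Near a given vertex this line is determined, up to an error $r$, by about $L^{-1}\log(1/r)$ steps of the path on each side. So at resolution $r$ all these lines look like $O(r^{-2/L})$ segments (Proposition \ref{prop:test}). For $L=2/\eta$, a set that thin is unlikely to meet an invariant set of small $(d-1-\eta)$-content (Lemma \ref{lem:hit}). Most vertices are then open, and an open bi-infinite path exists (Lemma \ref{lem:tree}).

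\subsection{Terminology}\label{subsec:terminology}
Let $\Gamma=\langle\sigma_1,\sigma_2,\sigma_3\mid\sigma_i^2=1\rangle$. Its Cayley graph, with edges $\{\gamma,\gamma\sigma_i\}$, is the $3$-regular tree. A word in the letters $1,2,3$ is \emph{reduced} if no two consecutive letters are equal. The ends of the tree correspond to the infinite reduced words.

Fix $L\ge4$ and a totally geodesic plane through $o$, which we identify with the Poincar\'e disk centered at $o$. In it take three lines at distance $L$ from $o$, permuted by the rotation of order three. Let $H_1,H_2,H_3$ be the closed half-planes that they bound and that do not contain $o$, and let $J_1,J_2,J_3$ be the corresponding closed boundary arcs. We let $\sigma_i$ act on $\HH^d$ as the reflection in the hyperplane that meets the plane orthogonally along the line bounding $H_i$. Then $\dist(o,\sigma_io)=2L$, $\sigma_io\in H_i$, and $\sigma_iH_j\subseteq H_i$ for $j\ne i$.

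Each arc $J_i$ has length $2\phi$, where $\tan\phi=1/\sinh L$. In particular $2\phi\le5e^{-L}$, and points of different arcs subtend an angle larger than $\pi/2$ at $o$. On the disk, $\sigma_i$ is the inversion in a circle of radius $\tan\phi$, whose center is at Euclidean distance at least $1$ from $J_j$ for $j\neq i$. On such an arc the derivative of $\sigma_i$ therefore has norm at most $\sinh^{-2}L\le e^{-L}$. So for a reduced word $i_1\dots i_k$,
\begin{equation}\label{eq:arcs}
J_{i_1\dots i_k}\df\sigma_{i_1}\cdots\sigma_{i_{k-1}}J_{i_k}\quad\text{has length at most}\quad5e^{-kL}.
\end{equation}
For an infinite reduced word $w=i_1i_2\dots$ these arcs are nested, and we denote their common point by $\xi(w)$. The point $\sigma_{i_1}\cdots\sigma_{i_k}o$ lies in the half-plane over $J_{i_1\dots i_k}$, so it tends to $\xi(w)$ as $k\to\infty$. In particular, $\xi$ is a continuous $\Gamma$-equivariant map from the ends of the tree to the boundary circle.

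A pair $(w',w)$ of infinite reduced words is \emph{admissible} if their first letters differ. The line from $\xi(w')$ to $\xi(w)$ then meets $B(o,1)$. Indeed, if its endpoints subtend the angle $\alpha>\pi/2$, its distance $\rho$ from $o$ satisfies $\cosh\rho=1/\sin(\alpha/2)<\sqrt2$. Let $v(w',w)$ be its unit tangent vector at the point nearest to $o$. We define the compact set
\begin{equation}\label{eq:V}
V\df\{\varphi_tv(w',w)\mid(w',w)\text{ is admissible},\ |t|\le L\}\subseteq S\HH^d.
\end{equation}

\subsection{Proof of Theorem \ref{thm:main}}
The first lemma is a form of the mass-transport theorems of \cite{BLPS,H}. We include its short proof.

\begin{lem}\label{lem:tree}
Let $\omega\subseteq\Gamma$ be a random set whose law is invariant under left multiplication, and let $\eps=\PP[1\notin\omega]$. Then with probability at least $1-4\eps$ the set $\omega$ contains a bi-infinite simple path through $1$.
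\end{lem}

\begin{proof}
Put $\omega_0=\omega$, and let $\omega_{n+1}$ consist of the vertices of $\omega_n$ that have at least two neighbors in $\omega_n$. Set
\[
a_n=\PP[1\in\omega_n],\qquad e_n=\sum_{i=1}^3\PP[1\in\omega_n,\ \sigma_i\in\omega_n].
\]
If the edge $\{1,\sigma_i\}$ lies in $\omega_n$ but not in $\omega_{n+1}$, then one of its endpoints has been removed. Left multiplication by $\sigma_i$ exchanges the two endpoints, and a removed vertex has at most one neighbor in $\omega_n$. Hence
\[
e_n-e_{n+1}\le2\sum_{i=1}^3\PP[1\in\omega_n\setminus\omega_{n+1},\ \sigma_i\in\omega_n]\le2(a_n-a_{n+1}).
\]
Thus $e_n-2a_n$ is nondecreasing. Since $e_n\le3a_n$,
\[
a_n\ge e_n-2a_n\ge e_0-2a_0\ge3(1-2\eps)-2(1-\eps)=1-4\eps.
\]
So $1$ belongs to $\omega_\infty=\bigcap_n\omega_n$ with probability at least $1-4\eps$. Every vertex of $\omega_\infty$ has at least two neighbors in $\omega_\infty$, and hence lies on a bi-infinite simple path in $\omega_\infty$.
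\end{proof}

\begin{prop}\label{prop:test}
For every $L\ge4$ the set $V$ in \eqref{eq:V} has the following properties.
\begin{itemize}
\item[(A)] For $0<r\le1$, it can be covered by at most $CL\,r^{-1-2/L}$ open balls of radius $r$.
\item[(B)] If $A\subseteq S\HH^d$ is an invariant random closed set, then with probability at least $1-4\,\PP[A\cap V\neq\varnothing]$ there is a vector based in $B(o,1)$ whose whole orbit misses $A$.
\end{itemize}
\end{prop}

\begin{proof}[Proof of (A)]
The unit tangent vector of an oriented line at its point nearest to $o$ is a smooth function of the two distinct endpoints. It is therefore Lipschitz on the compact set of pairs that subtend an angle of at least $\pi/2$, with a constant independent of $L$.

Let $k=2+\lfloor L^{-1}\log(1/r)\rfloor$, so that $e^{-(k-1)L}\le r$. Sort the admissible pairs $(w',w)$ according to the first $k$ letters of $w'$ and of $w$. The number of classes is
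\[
6\cdot4^{k-1}\le24\,r^{-(\log4)/L}\le24\,r^{-2/L}.
\]
By \eqref{eq:arcs}, the vectors $v(w',w)$ of one class are within $Ce^{-kL}$ of each other. By \eqref{eq:flow}, their images under $\varphi_t$ are within $Ce^{-(k-1)L}\le Cr$ of each other for $|t|\le L$. So the part of $V$ that comes from one class lies in the $Cr$-neighborhood of a single curve of length $2L$. Such a neighborhood is covered by $CL/r$ balls of radius $r$.
\end{proof}

\begin{proof}[Proof of (B)]
Let $\omega=\{\gamma\in\Gamma\mid\gamma V\cap A=\varnothing\}$. Its law is invariant under left multiplication, and $\PP[1\notin\omega]=\PP[A\cap V\neq\varnothing]$. By Lemma \ref{lem:tree}, it suffices to find the required orbit whenever $\omega$ contains a simple path $(\gamma_n)_{n\in\Z}$ with $\gamma_0=1$.

The two ends of this path form an admissible pair $(w',w)$. Put $v=v(w',w)$, which is based in $B(o,1)$, and let $\ell_v(t_n)$ be the point of the line $\ell_v$ nearest to $\gamma_no$. The path $(\gamma_n^{-1}\gamma_{n+j})_{j\in\Z}$ also passes through $1$, so its ends form an admissible pair $(w_n',w_n)$. By the equivariance of $\xi$,
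\[
\varphi_{t_n}v=\gamma_n\,v(w_n',w_n).
\]
It follows that $\dist(\ell_v(t_n),\gamma_no)<1$, and that
\begin{equation}\label{eq:pieces}
\varphi_tv\in\gamma_nV\qquad\text{whenever }|t-t_n|\le L.
\end{equation}
The points $\gamma_no$ tend to the endpoints of $\ell_v$, so $t_n\to\pm\infty$ as $n\to\pm\infty$. The nearest point projection onto a line is $1$-Lipschitz, so $|t_{n+1}-t_n|\le\dist(\gamma_no,\gamma_{n+1}o)=2L$. Hence the intervals $[t_n-L,t_n+L]$ cover $\R$. Since every $\gamma_n$ lies in $\omega$, \eqref{eq:pieces} shows that the orbit of $v$ misses $A$.
\end{proof}

The last lemma converts the covering bound (A) into a bound on a hitting probability.

\begin{lem}\label{lem:hit}
Let $K\subseteq\HH^d$ be compact, and suppose that $\vol(K_r)\le Rr^s$ for all $0<r\le1$. Then every invariant random closed set $F\subseteq\HH^d$ satisfies
\[
\PP[F\cap K\neq\varnothing]\le CR\ \EE\,\cont^s\big(F\cap\overline{B(o,1)}\big).
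\]
\end{lem}

\begin{proof}
Let $\{z_j\}$ be a maximal $\frac12$-separated subset of $K$, and put $K^j=K\cap\overline{B(z_j,1/2)}$. These sets cover $K$. For $r\le1$ we have $K^j_r\subseteq K_r\cap B(z_j,3/2)$, and the balls $B(z_j,3/2)$ have bounded overlap. Therefore
\begin{equation}\label{eq:overlap}
\sum_j\vol(K^j_r)\le CRr^s\qquad(0<r\le1).
\end{equation}

Let $m$ be the Haar measure of the unimodular group $G$, normalized as in \eqref{eq:haar}, and write $F'=F\cap\overline{B(o,1)}$. If $g\in G$ satisfies $gz_j\in B(o,1/2)$, then $gK^j\subseteq B(o,1)$, and invariance gives
\[
\PP[F\cap K^j\neq\varnothing]=\PP[F'\cap gK^j\neq\varnothing].
\]
Integrating over these $g$ and summing over $j$, we obtain
\begin{equation}\label{eq:average}
\vol(B(o,1/2))\ \PP[F\cap K\neq\varnothing]\le\EE\sum_jm\{g\in G\mid F'\cap gK^j\neq\varnothing\}.
\end{equation}

Fix a realization of $F$ and a cover of $F'$ by balls $B(x_i,r_i)$ with $r_i\le1$. The set $gK^j$ meets $B(x_i,r_i)$ if and only if $g^{-1}x_i\in K^j_{r_i}$. By \eqref{eq:haar} and \eqref{eq:overlap}, the sum in \eqref{eq:average} is at most
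\[
\sum_i\sum_j\vol(K^j_{r_i})\le CR\sum_ir_i^s.
\]
Taking the infimum over covers bounds it by $CR\,\cont^s(F')$, and the lemma follows.
\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{thm:main}]
Take $L=2/\eta\ge4$ and $K=\pi(V)$. By Proposition \ref{prop:test}(A), for $0<r\le1$ the set $K_r$ is covered by $C\eta^{-1}r^{-1-\eta}$ balls of radius $2r$. Hence $\vol(K_r)\le C\eta^{-1}r^{d-1-\eta}$, and Lemma \ref{lem:hit} gives
\[
\PP[F\cap K\neq\varnothing]\le\frac C\eta\ \EE\,\cont^{d-1-\eta}\big(F\cap\overline{B(o,1)}\big).
\]
The invariant random closed set $A=\pi^{-1}(F)$ meets $V$ if and only if $F$ meets $K$. An orbit that misses $A$ projects to a line that misses $F$. The theorem now follows from Proposition \ref{prop:test}(B).
\end{proof}

\section{Some Open Problems}\label{sec:open}

\subsection{The remaining logarithm:}
The main problem left open is \cite[Conjecture 7.1]{BJST} itself. A first step would be to separate ordinary obstacles from directional ones.

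\begin{question}
Does $(1-p_r)/b_r$ tend to infinity as $r\to0$? Is $1-p_r\ge cr$?
\end{question}

\subsection{Obstacles of many sizes:}
At a single scale Theorem \ref{thm:main} loses only a logarithm. When obstacles of very different sizes occur together, one value of $\eta$ must serve all of them, and the loss on the smallest ones can be a power of their size.

\begin{question}
Is there a version of Theorem \ref{thm:main}, with a constant depending only on $d$, for the content defined by the gauge $t^{d-1}\log(e/t)$?
\end{question}

\subsection{Separated obstacles:}
The following deterministic case is not settled by Theorem \ref{thm:manifold}, which gives a positive answer with $\sqrt{r\log(1/r)}$ in place of $\sqrt r$.

\begin{question}
Let $M$ be a closed hyperbolic surface. Is there a constant $C_M$ such that, for all small $r$, every family of disks of radius $r$ whose centers are $C_M\sqrt r$-separated misses some complete geodesic?
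\end{question}

\end{document}
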